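\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Soliton resolution by characteristics]{Soliton resolution for co-rotational wave maps and the radial cubic wave equation by the method of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the soliton resolution theorems of Duyckaerts, Kenig, Martel and Merle for co-rotational wave maps and for the radial cubic wave equation in four space dimensions. It rests on integration along characteristics, a maximum principle and one virial identity. The only results that we import are the local Cauchy theory and the existence of a free wave with a given radiation field. Exterior energy inequalities, profile decompositions, modulation theory and the known resolution along a sequence of times are not used.
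\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study two energy-critical equations. The first is satisfied by the colatitude of a co-rotational wave map from $\RR^{1+2}$ to the two-sphere:
\begin{equation}\label{WM}
\partial_t^2\psi-\partial_r^2\psi-\frac1r\partial_r\psi+\frac{\sin(2\psi)}{2r^2}=0,\qquad r>0.
\end{equation}
The second is
\begin{equation}\label{NLW}
\partial_t^2u-\Delta u=u^3,\qquad x\in\RR^4,
\end{equation}
for radial $\vec u=(u,\partial_tu)$ in $\HHH=\dot H^1(\RR^4)\times L^2(\RR^4)$. Their ground states are $Q(r)=2\arctan r$ and $W(r)=(1+r^2/8)^{-1}$. If we set $\psi=ru$ in \eqref{NLW}, both equations take the form
\begin{equation}\label{E}
\partial_t^2\psi-\partial_r^2\psi-\frac1r\partial_r\psi+\frac{f(\psi)}{r^2}=0,\qquad f=F'.
\end{equation}
The potential $F$, the set of vacua $\VVV$ and the bubble $B$ are
\begin{align*}
F&=\tfrac12\sin^2\psi,&\VVV&=\pi\ZZ,&B&=Q-\pi&&\text{for \eqref{WM}},\\
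F&=\tfrac12\psi^2-\tfrac14\psi^4,&\VVV&=\{0\},&B&=rW&&\text{for \eqref{NLW}}.
\end{align*}
Let $d(\psi)$ be the distance from $\psi$ to $\VVV$. We say that $(\psi_0,\psi_1)$ has \emph{finite energy} if
\begin{equation}\label{defN}
N(\psi_0,\psi_1)=\int_0^\infty\Big(\psi_1^2+(\partial_r\psi_0)^2+\frac{d(\psi_0)^2}{r^2}\Big)r\,dr<\infty.
\end{equation}
Replacing $d(\psi_0)^2$ by $2F(\psi_0)$ in this integral gives twice the conserved energy $E$. Replacing it by $\psi_0^2$ defines the squared norm of a Hilbert space $\Hbf$. For wave maps, $N$ is comparable to $E$. For the cubic equation, $N(\vec\psi)=\|\vec\psi\|_{\Hbf}^2=\|\vec u\|_{\HHH}^2$, where integrals over $\RR^4$ are taken with the measure $r^3dr$. The linearization of \eqref{E} at a vacuum is
\begin{equation}\label{L}
\partial_t^2\psi_L-\partial_r^2\psi_L-\frac1r\partial_r\psi_L+\frac{\psi_L}{r^2}=0,
\end{equation}
which says that $\psi_L/r$ is a free wave on $\RR^{1+4}$.

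\subsection{Background on soliton resolution}
For \eqref{WM} and \eqref{NLW}, soliton resolution is the statement that a solution splits asymptotically into a radiation term and finitely many bubbles at separated scales. Such a decomposition was first obtained along one sequence of times, by C\^ote \cite{Cote} for \eqref{WM} and by C\^ote, Kenig, Lawrie and Schlag \cite{CKLS18} for bounded solutions of \eqref{NLW}. Jia and Kenig \cite{JK} gave a unified treatment.

The decomposition for all times is due to Duyckaerts, Kenig, Martel and Merle \cite{DKMM}. They follow the strategy introduced by Duyckaerts, Kenig and Merle in dimension three \cite{DKM13}, and combine a rigidity theorem with a nonlinear profile decomposition outside wave cones and with the sequential results. A second proof was found by Jendrej and Lawrie \cite{JL1,JL2}. It covers all equivariance classes, and bounded radial solutions in all dimensions at least four. It builds on a localized form of the sequential results, refined modulation equations and a no-return analysis of collisions.

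Recent work on other equations includes the nonradial three-dimensional results of Chen, Holmer and Shen \cite{CHS}, and Jeong's theorem for the Skyrme model \cite{Jeong}. The latter also avoids profile decompositions, in a setting where concentration does not occur.

\subsection{Background on rigidity theorems}
For $R\ge0$ let $\Gamma_R=\{(t,r):r>R+|t|\}$. A solution is called non-radiative if its energy in $\Gamma_R$ tends to zero in both time directions. The central result of \cite{DKMM} is that such solutions of \eqref{E} are stationary. Its proof starts from an exterior energy inequality for \eqref{L}, later extended by Li, Shen and Wei \cite{LSW}. This inequality holds only for solutions that are even in time \cite{CKS}, because of the resonance $t/r$. Odd solutions therefore require a separate argument, based on an approximate nonlinear solution. Collot, Duyckaerts, Kenig and Merle \cite{CDKM} classified small non-radiative solutions for a wider class of equations, again by exterior energy inequalities, and showed that in higher dimensions they need not be stationary.

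\subsection{Main results and ideas of the proofs}
Put
$$D_\pm=\partial_t\pm\partial_r,\qquad v=r^{1/2}\psi,\qquad g(\psi)=\tfrac14\psi-f(\psi).$$
Then \eqref{E} is the one-dimensional wave equation
\begin{equation}\label{1D}
D_+D_-v=r^{-3/2}g(\psi).
\end{equation}
As soon as $\psi$ is bounded, the right-hand side is integrable along characteristics going to $r=\infty$. No smallness is needed for this. The absence of radiation can thus be written as an integral equation, and we state the rigidity theorem in that form.

\begin{theo}[Rigidity]\label{T:rigid}
Let $R\ge0$, and let $\psi$ be a bounded continuous function on $\Gamma_R$ such that, for both signs and in the sense of distributions,
\begin{equation}\label{NR}
D_\pm v(t,r)=\pm\int_0^\infty\frac{g(\psi(t\mp\sigma,r+\sigma))}{(r+\sigma)^{3/2}}\,d\sigma.
\end{equation}
Then $\psi$ is a smooth solution of \eqref{E}. If $\vec\psi(0)$ has finite energy near $r=\infty$, then $\partial_t\psi=0$ in $\Gamma_R$.
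\end{theo}

From it we deduce Theorems 3 and 4 of \cite{DKMM} in full. We write $a\ll b$ for $a/b\to0$.

\begin{theo}[Soliton resolution for wave maps]\label{T:WM}
Let $\psi$ be a finite energy solution of \eqref{WM} with maximal time $T_+$. There are an integer $J\ge0$, signs $\iota_j\in\{\pm1\}$ and positive functions $\lambda_j(t)$, $1\le j\le J$, such that one of the following holds as $t\to T_+$.

\noindent\textbf{Blow-up.} $T_+<\infty$, $J\ge1$, $\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll T_+-t$, and for some finite energy pair $(\phi_0,\phi_1)$,
$$\Big\|\vec\psi(t)-(\phi_0,\phi_1)-\Big(\sum_{j=1}^J\iota_jQ\Big(\frac{\cdot}{\lambda_j(t)}\Big),0\Big)\Big\|_{\Hbf}\to0.$$
\textbf{Global solution.} $T_+=\infty$, $\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll t$, and for some $\ell\in\ZZ$ and some solution $\psi_L$ of \eqref{L} with data in $\Hbf$,
$$\Big\|\vec\psi(t)-\vec\psi_L(t)-\Big(\ell\pi+\sum_{j=1}^J\iota_jQ\Big(\frac{\cdot}{\lambda_j(t)}\Big),0\Big)\Big\|_{\Hbf}\to0.$$
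\end{theo}

\begin{theo}[Soliton resolution for the cubic equation]\label{T:NLW}
Let $u$ be a radial solution of \eqref{NLW} with data in $\HHH$ and maximal time $T_+$. One of the following holds as $t\to T_+$.

\noindent\textbf{Type I blow-up.} $T_+<\infty$ and $\|\vec u(t)\|_{\HHH}\to\infty$.

\noindent\textbf{Type II blow-up.} $T_+<\infty$, and there are $J\ge1$, signs $\iota_j$, scales $\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll T_+-t$ and a fixed $\vec u_*\in\HHH$ such that
\begin{equation}\label{resNLW}
\Big\|\vec u(t)-\vec u_*-\Big(\sum_{j=1}^J\frac{\iota_j}{\lambda_j(t)}W\Big(\frac{\cdot}{\lambda_j(t)}\Big),0\Big)\Big\|_{\HHH}\to0.
\end{equation}
\textbf{Global solution.} $T_+=\infty$, and \eqref{resNLW} holds with $J\ge0$, $\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll t$, and $\vec u_*$ replaced by $\vec u_L(t)$, where $u_L$ is a finite energy free wave.
\end{theo}

The proofs rest on three observations.
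\begin{itemize}
\item The function $w=r\partial_t\psi$ solves a linear equation whose principal part obeys a maximum principle for $D_\pm w$. Gr\"onwall's lemma from $r=\infty$ then gives $w=0$, which is Theorem \ref{T:rigid}. Even and odd solutions need not be distinguished.
\item A general solution satisfies \eqref{NR} up to two fixed $L^2$ functions of $t\pm r$. These disappear when we rescale around any sequence of times tending to $T_+$. By Ascoli's theorem and Theorem \ref{T:rigid}, every rescaled limit is stationary. This gives the resolution in the uniform norm for all times, and the number of bubbles is constant by continuity.
\item The energy of the remainder then has a limit, by conservation of energy. A virial identity, integrated over $[t,2t]$, shows that the limit is zero.
\end{itemize}

Several ideas are taken from earlier work. The plan of deducing the resolution from the rigidity of non-radiative solutions is that of \cite{DKM13,DKMM}. The gain of regularity of such solutions and the use of their time derivative appear in \cite{DKMM,CDKM}. Integration along characteristics is a classical tool for symmetric wave maps \cite{CTZ,STZ92}, and Shen \cite{Shen} applied it to non-radiative solutions in dimension three. Our virial identity is a combination of the two identities of Jia and Kenig \cite{JK}, and the functions $\mathbf d_\iota$ of Section \ref{S:res} are uniform-norm versions of the proximity function of \cite{JL1}. The first and last steps of Section \ref{S:bound} follow \cite{Levine,DKM13,DKMM}. To our knowledge, the maximum principle proof of rigidity and the direct passage from rigidity to resolution are new.

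\subsection{Outline}
Section \ref{S:prel} states the standard facts that we use. Theorem \ref{T:rigid} is proved in Section \ref{S:rigid}. Section \ref{S:seq} identifies the rescaled limits of a solution. Section \ref{S:res} proves the resolution when $N$ stays bounded, which settles Theorem \ref{T:WM}. Section \ref{S:bound} concerns only the cubic equation, and shows that $N$ stays bounded except in the type I case.

\section{Preliminaries}\label{S:prel}

\subsection{Notations and stationary solutions}
We write $\|\cdot\|_{\Hbf(I)}$ when the integral defining the norm is restricted to $I$. Lebesgue spaces refer to the measure $dr$ unless another one is shown. We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For both equations,
\begin{equation}\label{fprime}
|f'(\psi)-1|\le3\,d(\psi)^2.
\end{equation}

Let $\Phi'=d$. The total variation of $\Phi(\psi_0)$ on an interval is bounded by the part of \eqref{defN} over that interval. Hence a pair with finite energy near $0$ or near $\infty$ has a limit $\psi_0(0)$ or $\psi_0(\infty)$, which lies in $\VVV$. Moreover $\sup|\psi_0-\psi_0(\infty)|$ is bounded in terms of $N$, and similarly $\sup|\psi_0|\le\|(\psi_0,0)\|_{\Hbf}$.

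Let $S$ be a stationary solution on $(R,\infty)$ with finite energy near infinity. In the variable $x=\log r$ it solves $S_{xx}=f(S)$. The quantity $S_x^2-2F(S)$ is constant and integrable near $+\infty$, so it vanishes. In the phase plane, its zero set consists of the vacua and the orbits of the functions $c\pm B$, $c\in\VVV$. Therefore
\begin{equation}\label{stat}
S=c\quad\text{or}\quad S=c\pm B(\cdot/\lambda),\qquad c\in\VVV,\ \lambda>0.
\end{equation}
Note that $B(\infty)=0$ and $B(0)\in\VVV$. For the cubic equation, $\max|B|=\sqrt2$.

\subsection{Well-posedness and radiation fields}
We use the following results without proof.
\begin{itemize}
\item[(P1)] Finite energy data generate a unique maximal solution of \eqref{E}. Its energy is conserved, and $\vec\psi(t)-\vec\psi(0)$ is continuous with values in $\Hbf$. If $T_+<\infty$, this function has no limit in $\Hbf$ as $t\to T_+$.
\item[(P2)] If $\|\vec\psi(0)\|_{\Hbf}$ is small, the solution is global and $\sup_t\|\vec\psi(t)\|_{\Hbf}\le C\|\vec\psi(0)\|_{\Hbf}$.
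\item[(P3)] For every $G\in L^2(\RR)$ there is a solution $\psi_L$ of \eqref{L} with data in $\Hbf$ such that, in $L^2(0,\infty)$ as $t\to+\infty$,
$$r^{1/2}D_-\psi_L-G(t-r)\to0,\qquad r^{1/2}D_+\psi_L\to0,\qquad r^{-1/2}\psi_L\to0.$$
\end{itemize}
For (P1) and (P2), see \cite{STZ94,CKLS15} in the case of \eqref{WM} and \cite{KM} in the case of \eqref{NLW}. Statement (P3) is the surjectivity of Friedlander's radiation field \cite[Theorem 2.1]{DKM19}, written for $\psi_L=ru_L$. By (P1), solutions are continuous in $(t,r)$ up to $r=0$.

\subsection{Characteristics}
A solution in a region of $\{r>0\}$ means a distributional solution such that $\vec\psi$ is continuous in time with values in $H^1_{\loc}\times L^2_{\loc}$. By d'Alembert's formula for \eqref{1D} and Gr\"onwall's lemma, it is determined in a characteristic triangle by its data on the base. We refer to this as finite speed of propagation. Integrating \eqref{1D} gives, for all $t,a$ and almost every $r$ such that the path of integration lies in the region,
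\begin{equation}\label{char}
D_\pm v(t,r)=D_\pm v(t\mp a,r+a)\pm\int_0^a\frac{g(\psi(t\mp\sigma,r+\sigma))}{(r+\sigma)^{3/2}}\,d\sigma.
\end{equation}

\section{Rigidity theorem}\label{S:rigid}

For a function $h$ on $\Gamma_R$ and $r>R$, we set $h^*(r)=\sup_{|t|<r-R}|h(t,r)|$.

\subsection{A maximum principle}
The following lemma is the only linear estimate needed for rigidity.

\begin{lemma}\label{L:max}
Let $w\in C^2(\Gamma_R)$ satisfy $\partial_t^2w-\partial_r^2w+\frac1r\partial_rw=h$, and let $m=(|\partial_tw|+|\partial_rw|)^*$. If $m\le C/r$ and $h^*\le C/r^2$, then
$$m(r)\le\int_r^\infty h^*(s)\,ds,\qquad r>R.$$
\end{lemma}

\begin{proof}
Let $w_\pm=D_\pm w$, so that $m=\max(w_+^*,w_-^*)$. The equation can be written
$$(\partial_r\mp\partial_t)\big(r^{-1/2}w_\pm\big)=-\frac{w_\mp}{2r^{3/2}}\mp\frac{h}{r^{1/2}}.$$
We integrate along the rays $s\mapsto(t\mp(s-r),s)$, $s\ge r$, which stay in $\Gamma_R$, and obtain
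$$m(r)\le\mu(r):=r^{1/2}\int_r^\infty\Big(\frac{m(s)}{2s^{3/2}}+\frac{h^*(s)}{s^{1/2}}\Big)ds.$$
The function $\mu$ is locally Lipschitz and tends to $0$ at infinity. Almost everywhere, $\mu'=\frac{\mu-m}{2r}-h^*\ge-h^*$. Thus $\mu(r)\le\int_r^\infty h^*$.
\end{proof}

\subsection{Proof of Theorem \ref{T:rigid}}
\emph{Step 1. Regularity.} Suppose that $\psi\in C^j$, with derivatives of order $i$ bounded by $Cr^{-i}$ for $i\le j$. This is true for $j=0$. The right-hand side of \eqref{NR} is then $C^j$, with derivatives of order $i$ bounded by $Cr^{-1/2-i}$, so the same property holds for $j+1$. Hence $\psi$ is smooth and
\begin{equation}\label{symbol}
|\partial_{t,r}^j\psi|\le C_jr^{-j}\quad\text{in }\Gamma_R,\qquad j\ge0.
\end{equation}
Applying $D_\mp$ to \eqref{NR} gives \eqref{1D}.

From now on $\vec\psi(0)$ has finite energy near infinity. Let $w=r\partial_t\psi$ and $\delta=d(\psi)^*$. Both are bounded. Differentiating \eqref{E} in time, we find
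$$\partial_t^2w-\partial_r^2w+\frac1r\partial_rw=\frac{1-f'(\psi)}{r^2}\,w.$$
Lemma \ref{L:max} applies by \eqref{symbol}. With \eqref{fprime}, it gives
\begin{equation}\label{key}
(|\partial_tw|+|\partial_rw|)^*(r)\le3\int_r^\infty\delta(s)^2w^*(s)\,\frac{ds}{s^2}.
\end{equation}

\emph{Step 2. The function $\delta$ tends to zero at infinity.} Let $c=\psi(0,\infty)\in\VVV$. By \eqref{symbol}, any sequence $\lambda_n\to\infty$ has a subsequence along which $\psi(\lambda_n\cdot,\lambda_n\cdot)$ converges in $C^2_{\loc}(\Gamma_0)$. The limit solves \eqref{E}, and the finite energy assumption forces its data to be $(c,0)$. It is therefore equal to $c$. So for each $\eps>0$, $\psi(t,r)\to c$ as $r\to\infty$, uniformly for $|t|\le(1-\eps)r$. Since $|\partial_t\psi|\le C_1/r$, we get $\limsup_{r\to\infty}\delta(r)\le C_1\eps$ for every $\eps$.

\emph{Step 3. The function $\delta$ is square integrable.} Choose $r_0>R$ such that $3\delta^2\le\frac12$ on $(r_0,\infty)$. Integrating $\partial_tw$ from $t=0$ and using \eqref{key}, we obtain on this interval
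$$w^*\le|w(0,\cdot)|+\tfrac12\mathcal Kw^*,\qquad \mathcal Kh(r):=r\int_r^\infty h(s)\frac{ds}{s^2}=\int_1^\infty h(\theta r)\frac{d\theta}{\theta^2}.$$
The operator $\mathcal K$ is positive. It has norm at most $1$ on $L^\infty(r_0,\infty)$ and on $X=L^2((r_0,\infty),dr/r)$. Since $w^*$ is bounded, iteration gives $w^*\le\sum_{j\ge0}2^{-j}\mathcal K^j|w(0,\cdot)|$. The finite energy assumption implies that $w(0,\cdot)$ and $d(\psi(0,\cdot))$ belong to $X$. Hence $w^*\in X$. Integrating $\partial_t\psi=w/r$ from $t=0$ gives $\delta\le d(\psi(0,\cdot))+w^*$, so $\delta\in X$ as well.

\emph{Step 4. Conclusion.} Since $w^*\in X$, there is a sequence $\rho_n\to\infty$ with $w^*(\rho_n)\to0$. We integrate $\partial_rw$ from $r$ to $\rho_n$ at fixed $t$, use \eqref{key} and let $n\to\infty$. By Tonelli's theorem,
$$w^*(r)\le3\int_r^\infty\delta(s)^2w^*(s)\,\frac{ds}{s},\qquad r>R.$$
The function $w^*$ is bounded, and $\delta(s)^2/s$ is integrable on $(r,\infty)$ for every $r>R$. Gr\"onwall's lemma yields $w^*=0$. \qed

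\begin{remark}
Let $\psi$ be a bounded solution in $\Gamma_R$ such that $\int_{R+|t|}^\infty|\partial_{t,r}\psi|^2r\,dr\to0$ as $t\to\pm\infty$. Letting $a\to\infty$ in \eqref{char} gives \eqref{NR}. Thus Theorem \ref{T:rigid} recovers the classification of non-radiative solutions obtained in \cite[Sections 3--5]{DKMM}. The approximate solution constructed there has $\delta\approx(\log r)^{-1/2}$, the borderline behaviour that Step 3 excludes.
\end{remark}

\section{Analysis along a sequence of times}\label{S:seq}

Let $\psi$ be a maximal finite energy solution of \eqref{E}, and write $N(t)=N(\vec\psi(t))$. We treat both values of $T_+$ together. In the \emph{global case} $T_+=\infty$, we set $T=\tau=\infty$. In the \emph{blow-up case} $T_+<\infty$, we replace $t$ by $T_+-t$, so that $\psi$ is defined on some interval $(0,\tau]$, and we set $T=0$. In both cases we study the limit $t\to T$, $t>0$.

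\subsection{The solution outside the wave cone}

\begin{lemma}\label{L:ext}
In the blow-up case, assume that $\liminf_{t\to0}N(t)<\infty$. After subtracting an element of $\VVV$ from $\psi$, and decreasing $\tau$ in the blow-up case, there are $R_0\ge0$ and a bounded finite energy solution $\varphi$, defined for $|t|\le\tau$, such that
$$\psi(t,r)=\varphi(t,r)\quad\text{for }0<t\le\tau,\ r\ge R_0+t,\qquad\quad\lim_{r\to T}\varphi(0,r)=0.$$
In the blow-up case, $R_0=0$. In the global case, $\sup_t\|\vec\varphi(t)\|_{\Hbf}\le\frac12$ and
\begin{equation}\label{far}
\lim_{t\to\infty}\|\vec\psi(t)\|_{\Hbf(2t,\infty)}=0.
\end{equation}
\end{lemma}

\begin{proof}
In the global case, we normalize $\psi(0,\infty)=0$. The data $(1-\chi(\cdot/R))\vec\psi(0)$ tend to $0$ in $\Hbf$ as $R\to\infty$. By (P2), the corresponding solutions tend to $0$ in $\Hbf$ uniformly in time. They agree with $\psi$ for $r\ge R+t$. A large fixed $R=R_0$ gives $\varphi$, and $R=t$ gives \eqref{far}.

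In the blow-up case, take $t_n\to0$ with $N(t_n)$ bounded. Along a subsequence, $\vec\psi(t_n)$ converges weakly in $H^1_{\loc}\times L^2_{\loc}$ on $(0,\infty)$, and the limit has finite energy by lower semicontinuity. Let $\varphi$ be the solution with these data at $t=0$, and normalize $\varphi(0,0)=0$. Fix $0<t_0\le\tau$ and $r_0>t_0$. On the triangle $\{0<t\le t_0,\ |r-r_0|\le t_0-t\}$, the function $y=r^{1/2}(\psi-\varphi)$ satisfies $|D_+D_-y|\le C|y|$ wherever $|y|\le1$. Its data at time $t_n$ tend weakly to zero. By d'Alembert's formula, the one-dimensional free waves that they generate tend to zero uniformly on the part $t\ge t_n$ of the triangle. Gr\"onwall's lemma and a continuity argument on $[t_n,t_0]$ give $|y(t_0,r_0)|\le o(1)$ as $n\to\infty$. Hence $y(t_0,r_0)=0$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{hyp}
\begin{gathered}
\liminf_{t\to T}N(t)<\infty\quad\text{and, in the global case,}\\
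\psi\text{ is bounded on }\{t\ge0,\ t-r\le A\}\text{ for every }A.
\end{gathered}
\end{equation}
This is automatic when $N$ is bounded, and in particular for wave maps. Setting $\psi=\varphi$ for $t\le0$, we regard $\psi$ as a solution on
$$\Omega=\{(t,r):|t|\le\tau,\ r>0,\ t+r>R_0\}.$$
By \eqref{char}, there are functions $G_\pm$ of one variable such that, in $\Omega$, for every $t$ and almost every $r$,
\begin{equation}\label{rep}
D_\pm v(t,r)=G_\pm(t\pm r)\pm\int_0^{\tau\pm t}\frac{g(\psi(t\mp\sigma,r+\sigma))}{(r+\sigma)^{3/2}}\,d\sigma.
\end{equation}
We extend $G_\pm$ by zero to $\RR$.

In the blow-up case, $G_\pm(s)=D_\pm v(\mp\tau,\tau\pm s)$, so $G_\pm$ is square integrable near $s=0$. In the global case, the integral in \eqref{rep} converges by \eqref{hyp}, and $r^{-1/2}\psi\to0$ along the rays. Thus $G_\pm(s)$ is the limit in $L^2_{\loc}$ of $(r^{1/2}D_\pm\psi)(\mp t,t\pm s)$ as $t\to\infty$. The bounds on $\vec\varphi$ and on $\liminf N$ then give $G_\pm\in L^2(\RR)$.

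\subsection{Rescaled limits}
Let $t_n\to T$ and $\lambda_n>0$, with $\lambda_n\to0$ in the blow-up case. Set
$$\psi_n(t,r)=\psi(t_n+\lambda_nt,\lambda_nr),\qquad G_{\pm,n}(s)=\lambda_n^{1/2}G_\pm(t_n+\lambda_ns).$$
For large $n$, $\psi_n$ is defined where $r>0$, $r\ge|t|$ and $|t_n+\lambda_nt|\le\tau$. The last restriction disappears as $n\to\infty$. We claim that
\begin{equation}\label{Gn}
\begin{aligned}
&G_{\pm,n}\to0\text{ in }L^1_{\loc}(\RR)\text{ in all cases},\\
&G_{\pm,n}\to0\text{ in }L^2_{\loc}(\RR)\text{ if }T=0\text{ or }\lambda_n\ll t_n.
\end{aligned}
\end{equation}
The second line holds because the interval $|s-t_n|\le L\lambda_n$ shrinks to $0$ or escapes to infinity. For the first line in the global case, the map $G_\pm\mapsto G_{\pm,n}$ is an isometry of $L^2$, so we may assume that $G_\pm$ has compact support. For large $n$, $\int_{-L}^L|G_{\pm,n}|$ then vanishes if $2L\lambda_n\le t_n$, and is at most $(2L/t_n)^{1/2}\|G_\pm\|_{L^1}$ otherwise.

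In the next proposition, nonzero values of $R_n$ are needed only in Section \ref{S:bound}.

\begin{prop}\label{P:lim}
Assume that $N(t_n)$ is bounded. Assume also that there are $M>0$ and $R_n\in[0,1]$ such that $|\psi_n|\le M$ on the part of $\Gamma_{R_n}$ where $\psi_n$ is defined. After extraction of a subsequence, there is $S$ of the form \eqref{stat} with the following properties.
\begin{itemize}
\item[(a)] For every $L>1$, the supremum of $|\psi_n(t,r)-S(r)|$ over $\overline{\Gamma_{R_n}}\cap\{L^{-1}\le r\le L\}$ tends to $0$.
\item[(b)] $S=0$ unless $\lambda_n\ll t_n$.
\item[(c)] If $R_n=0$, then $r^{1/2}D_\pm(\psi_n-S)(0,r)-G_{\pm,n}(\pm r)\to0$ in $L^2_{\loc}(0,\infty)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $R_n\to R$. For $v_n=r^{1/2}\psi_n$, formula \eqref{rep} reads
\begin{equation}\label{repn}
D_\pm v_n(t,r)-G_{\pm,n}(t\pm r)=\pm\int_0^{\frac{\tau\pm t_n}{\lambda_n}\pm t}\frac{g(\psi_n(t\mp\sigma,r+\sigma))}{(r+\sigma)^{3/2}}\,d\sigma.
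\end{equation}
The upper limit tends to infinity, and the right-hand side is bounded by $Cr^{-1/2}$ in $\Gamma_{R_n}$. By \eqref{Gn}, the functions
$$z_n(t,r)=\frac12\int_0^{t+r}G_{+,n}+\frac12\int_0^{t-r}G_{-,n}$$
tend to $0$ locally uniformly on $\RR^2$. The left-hand side of \eqref{repn} is $D_\pm(v_n-z_n)$. So the functions $v_n-z_n$ are uniformly bounded and uniformly Lipschitz on the convex sets in (a). By Ascoli's theorem, a subsequence of $\psi_n$ converges locally uniformly in $\Gamma_R$ to a bounded continuous function $\psi_\infty$. By dominated convergence in \eqref{repn}, $\psi_\infty$ satisfies \eqref{NR}, and is therefore smooth.

Taking $t=0$ in \eqref{repn}, we also get
\begin{equation}\label{slice}
D_\pm v_n(0,r)-G_{\pm,n}(\pm r)\to D_\pm(r^{1/2}\psi_\infty)(0,r)\quad\text{in }L^2_{\loc}(R,\infty).
\end{equation}
In particular $\partial_{t,r}\psi_n(0,\cdot)\to\partial_{t,r}\psi_\infty(0,\cdot)$ in $L^1_{\loc}(R,\infty)$. Since $N$ is scale invariant, Fatou's lemma shows that $\vec\psi_\infty(0)$ has finite energy on $(R,\infty)$. By Theorem \ref{T:rigid}, $\psi_\infty(t,r)=S(r)$ with $S$ as in \eqref{stat}.

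Now (c) follows from \eqref{slice}. To obtain (a) up to the boundary, use the Lipschitz bound to compare $(t,r)$ with $(t,r+\eta)$, where $\eta>0$ is small. For large $n$, the latter points lie in a fixed compact subset of $\Gamma_R$. Finally, suppose that $t_n/\lambda_n\to\theta<\infty$ along a subsequence. Then $\lambda_n\to T$, and for $r>R+\theta$,
$$S(r)=\lim\psi_n(-t_n/\lambda_n,r)=\lim\varphi(0,\lambda_nr)=0.$$
This proves (b).
\end{proof}

\subsection{Decomposition in the uniform norm}

\begin{coro}\label{C:unif}
Let $t_n\to T$. Assume that $N(t_n)$ is bounded, and that $\psi$ is bounded on $\Omega\cap\{r>|t-t_n|\}$ uniformly in $n$. After extraction, there are $J\ge0$, signs $\iota_j$ and scales $\lambda_{1,n}\ll\dots\ll\lambda_{J,n}\ll t_n$ such that
\begin{equation}\label{unifn}
\sup_{0<r\le t_n}\Big|\psi(t_n,r)-\sum_{j=1}^J\iota_jB\Big(\frac r{\lambda_{j,n}}\Big)\Big|\to0,\qquad JN(B,0)\le\liminf_{n\to\infty}N(t_n).
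\end{equation}
In the global case the supremum can be taken over all $r>0$.
\end{coro}

\begin{proof}
We use Proposition \ref{P:lim} with $R_n=0$. Consider subsequences carrying scales $\lambda_{1,n}\ll\dots\ll\lambda_{J,n}\ll t_n$ such that $\psi(t_n,\lambda_{j,n}\cdot)\to c_j+\iota_jB$ locally uniformly, with $c_j\in\VVV$. The value $J=0$ is allowed. Any such family satisfies the inequality in \eqref{unifn}, by lower semicontinuity on the disjoint intervals $[\lambda_{j,n}/L,L\lambda_{j,n}]$. We can thus choose one with $J$ maximal.

Suppose that, along a further subsequence, $r_n\le t_n$ and $|\log(r_n/\lambda_{j,n})|\to\infty$ for all $j$. Then $d(\psi(t_n,r_n))\to0$, since otherwise (a) and (b) would provide one more scale. Hence for each small $\eps>0$ there is $L$ such that, for large $n$,
$$d(\psi(t_n,r))\le\eps\quad\text{for }r\in(0,t_n]\setminus\bigcup_j[\lambda_{j,n}/L,L\lambda_{j,n}].$$
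On each of the $J+1$ components of this set, $\psi(t_n)$ stays within $\eps$ of a single vacuum, by continuity. On the last component this vacuum is $0$, because $\psi(t_n,t_n)\to0$ by (b). Matching values at the endpoints, from right to left, gives $c_j=B(0)\sum_{i>j}\iota_i$. It also shows that the vacua to the right and to the left of the $j$-th interval are $c_j$ and $c_j+\iota_jB(0)$. The sum of bubbles in \eqref{unifn} has the same limits on all these intervals and components, so \eqref{unifn} follows. In the global case, (a) and (b) also give $\psi(t_n,r_n)\to0$ whenever $r_n\ge t_n$.
\end{proof}

\section{Soliton resolution for bounded solutions}\label{S:res}

In this section we assume that $N(t)$ is bounded as $t\to T$. Then $\psi$ is bounded on $\Omega$. So Corollary \ref{C:unif}, and Proposition \ref{P:lim} with $R_n=0$, apply to every sequence $t_n\to T$. In the blow-up case, let $\psi_*=\varphi$. In the global case, let $\psi_*$ be the linear solution given by (P3) with $G=G_-$.

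\begin{prop}\label{P:res}
There are $J\ge0$, signs $\iota_j$ and scales $\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll t$ such that, with $\mathcal B(t)=\sum_j\iota_jB(\cdot/\lambda_j(t))$,
$$\lim_{t\to T}\big\|\vec\psi(t)-\vec\psi_*(t)-(\mathcal B(t),0)\big\|_{\Hbf}=0.$$
\end{prop}

\begin{proof}
All limits are taken as $t\to T$.

\emph{Step 1. Choice of the bubbles.} Consider the finitely many lists of signs $\iota=(\iota_1,\dots,\iota_J)$ with $JN(B,0)\le\sup N$, including the empty list. With $\mu_{J+1}=1$, put
$$\mathbf d_\iota(t)=\inf_{\mu_1,\dots,\mu_J>0}\bigg\{\sup_{0<r\le1}\Big|\psi(t,tr)-\sum_{j=1}^J\iota_jB\Big(\frac r{\mu_j}\Big)\Big|+\sum_{j=1}^J\frac{\mu_j}{\mu_{j+1}}\bigg\}.$$
These functions are continuous, and $\min_\iota\mathbf d_\iota(t)\to0$ by Corollary \ref{C:unif}.

Suppose that $\mathbf d_\iota(t_n)+\mathbf d_{\iota'}(t_n)\to0$. Then two sums of bubbles with separated scales differ by $o(1)$ uniformly. Rescaling by the largest scale present shows that both sums are nonempty, unless both are empty, and that their outermost bubbles have the same sign and equivalent scales. We cancel these two bubbles and repeat, which gives $\iota=\iota'$.

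Consequently, for small $\eta>0$ and on an interval of times ending at $T$, the open sets $\{\mathbf d_\iota<\eta\}$ are disjoint and cover the interval. By connectedness one of them is the whole interval, and for this list $\mathbf d_\iota(t)\to0$. Choosing approximate minimizers and setting $\lambda_j=t\mu_j$, we obtain $\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll t$ and
\begin{equation}\label{unif}
\sup_{0<r\le t}|\psi(t,r)-\mathcal B(t,r)|\to0.
\end{equation}

\emph{Step 2. The radiation.} We claim that for every $\eps>0$,
\begin{equation}\label{out}
\|\vec\psi(t)-\vec\psi_*(t)\|_{\Hbf(\eps t,\infty)}+\|\vec\psi_*(t)\|_{\Hbf(0,t/2)}\to0.
\end{equation}
Apply Proposition \ref{P:lim} to an arbitrary sequence $t_n\to T$, with $\lambda_n=t_n$. Since $S=0$, we get
$$\big\|r^{1/2}D_\pm\psi(t,r)-G_\pm(t\pm r)\big\|_{L^2(\eps t,2t)}+\big\|r^{-1/2}\psi(t,r)\big\|_{L^2(\eps t,2t)}\to0.$$
In the global case, \eqref{out} follows from this, \eqref{far} and (P3), because the $L^2$ norms of $G_\pm$ on $\{|s|>t/2\}$ tend to zero. In the blow-up case, the norms of $G_\pm$ on $\{|s|\le3t\}$ tend to zero, so $\|\vec\psi(t)\|_{\Hbf(\eps t,t)}\to0$. Moreover $\psi=\varphi$ for $r\ge t$, and $\|\vec\varphi(t)\|_{\Hbf(0,t)}\to0$ by (P1) and the normalization $\varphi(0,0)=0$. This proves \eqref{out}.

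By \eqref{out}, the part of the energy of $\vec\psi(t)$ located in $(0,t/2)$ equals $E(\vec\psi)-E(\vec\psi_*(t))+o(1)$. The quantity $E(\vec\psi_*(t))$ is constant in the blow-up case. In the global case it tends to $\frac12\|\vec\psi_*(0)\|_{\Hbf}^2$, by (P3) and conservation of the linear energy. Thus the energy in $(0,t/2)$ has a limit.

\emph{Step 3. The energy of the remainder converges.} Let
$$\vec\xi(t)=\vec\psi(t)-(\mathcal B(t),0),\qquad e(t)=\tfrac12\|\vec\xi(t)\|^2_{\Hbf(0,t/2)}.$$
Write $p=r\partial_t\psi$ and $q=r\partial_r\psi$, and consider the densities
$$P_1=\tfrac12(p^2+q^2)+F(\psi),\qquad P_2=p^2+\tfrac12f'(\psi)(q^2-p^2)+\tfrac12f(\psi)^2.$$
For the stationary solutions $c\pm B$, the integral of $P_1$ against $dr/r$ is $E(B,0)$. Since $B_{xx}=f(B)$ in the variable $x=\log r$, the integral of $P_2$ is $\frac12\int(f(B)B_x)_x\,dx=0$. We claim that
\begin{equation}\label{dens}
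\int_0^{t/2}P_1\frac{dr}r=JE(B,0)+e(t)+o(1),\qquad\int_0^{t/2}P_2\frac{dr}r=e(t)+o(1).
\end{equation}

By \eqref{unif}, \eqref{Gn} and Proposition \ref{P:lim}(c), the pair $\vec\psi(t)$ rescaled by $\lambda_j(t)$ converges in $H^1_{\loc}\times L^2_{\loc}$ to $(c_j+\iota_jB,0)$, where $c_j=B(0)\sum_{i>j}\iota_i$. The same holds for $(\mathcal B(t),0)$. Let $I_j=[\lambda_j(t)/L(t),L(t)\lambda_j(t)]$. If $L(t)\to\infty$ slowly enough, these intervals are disjoint and contained in $(0,t/2)$, and
$$\|\vec\xi(t)\|_{\Hbf(I_j)}\to0,\qquad\int_{I_j}P_1\frac{dr}r\to E(B,0),\qquad\int_{I_j}P_2\frac{dr}r\to0.$$
On the remaining set $U=(0,t/2)\setminus\bigcup_jI_j$, we have $\mathcal B=c+b$. Here $c$ is locally constant with values in $\VVV$, and $\|b\|_{L^\infty(U)}+\|(b,0)\|_{\Hbf(U)}\to0$. By \eqref{unif}, $d(\psi)=|\xi+b|\to0$ uniformly on $U$. By \eqref{fprime}, both densities are therefore equal to $(\frac12+o(1))(p^2+q^2+d(\psi)^2)$ on $U$. Finally,
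$$\int_U\big(p^2+q^2+d(\psi)^2\big)\frac{dr}r=\|\vec\xi+(b,0)\|^2_{\Hbf(U)}.$$
This quantity is at most $N(t)$, hence bounded, and so it equals $2e(t)+o(1)$. This proves \eqref{dens}. By the first identity in \eqref{dens} and Step 2, $e(t)$ has a finite limit $e_\infty$.

\emph{Step 4. The virial identity.} Equation \eqref{E} reads $r\partial_tp=r\partial_rq-f(\psi)$, and we have $r\partial_tq=r\partial_rp-p$. Hence
\begin{align*}
\partial_t(rpq)&=r\partial_r\big(\tfrac12(p^2+q^2)-F(\psi)\big)-p^2,\\
\partial_t\big(rpf(\psi)\big)&=r\partial_r\big(qf(\psi)\big)-f'(\psi)(q^2-p^2)-f(\psi)^2.
\end{align*}
These identities hold in distributions on $r>0$, by mollification, since $\psi$ is continuous, $\psi\in H^1_{\loc}$ and $D_+D_-\psi\in L^2_{\loc}$. We add half of the second to the first and integrate against $\chi(r/t)\,dr/r$. The origin does not contribute. Indeed, an extra factor $1-\chi(r/\rho)$ creates an error controlled by the part of $N(t)$ over $(\rho/4,\rho/2)$, which is bounded and tends to zero with $\rho$ for each $t$. Thus
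$$V(t)=\int_0^\infty\chi(r/t)\,p\,\big(q+\tfrac12f(\psi)\big)\,dr$$
is locally Lipschitz, and by \eqref{out} and \eqref{dens},
$$V'(t)=-\int_0^{t/2}P_2\frac{dr}r+O\big(\|\vec\psi(t)\|^2_{\Hbf(t/4,t/2)}\big)=-e_\infty+o(1).$$
On the other hand, $|V(t)|\le C\eps t+Ct\|\vec\psi(t)\|^2_{\Hbf(\eps t,t/2)}$ for every small $\eps>0$, so $V(t)=o(t)$ by \eqref{out}. Integrating $V'$ from $t$ to $2t$ gives $e_\infty=0$.

We have shown that $\|\vec\xi(t)\|_{\Hbf(0,t/2)}\to0$. Since $\|(\mathcal B(t),0)\|_{\Hbf(t/2,\infty)}\to0$, the proposition follows from \eqref{out}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:WM}, and of Theorem \ref{T:NLW} for bounded solutions]
In the blow-up case, we may replace $\vec\psi_*(t)$ by $\vec\varphi(0)$ in Proposition \ref{P:res}. The value $J=0$ is then excluded by the last assertion of (P1). It remains to undo the time reversal and the normalization of Lemma \ref{L:ext}. For wave maps, $N$ is bounded by conservation of energy. We write $B=Q-\pi$ and absorb the multiples of $\pi$ into $\phi_0$ or $\ell\pi$. For the cubic equation, we divide by $r$ and use $B(r/\lambda)/r=\lambda^{-1}W(r/\lambda)$.
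\end{proof}

\section{Boundedness for the cubic wave equation}\label{S:bound}

The following proposition completes the proof of Theorem \ref{T:NLW}.

\begin{prop}
Let $u$ be a radial solution of \eqref{NLW}. If $T_+=\infty$, or if $\liminf_{t\to T_+}\|\vec u(t)\|_{\HHH}<\infty$, then $\|\vec u(t)\|_{\HHH}$ is bounded as $t\to T_+$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{S:seq} for $\psi=ru$. Lemma \ref{L:ext} applies, and
\begin{equation}\label{EN}
4E=2N(t)-\int_0^\infty\psi(t,r)^4\,\frac{dr}r.
\end{equation}
The first two steps concern the global case and establish \eqref{hyp}.

\emph{Step 1. A bounded sequence of times.} We use the convexity argument of Levine \cite{Levine}, localized as in \cite{DKM13}. Suppose that $N(t)\to\infty$, and set
$$y(t)=\int_0^\infty\chi\Big(\frac r{8t}\Big)u^2r^3dr,\qquad z(t)=\int_0^\infty\chi\Big(\frac r{8t}\Big)u\,\partial_tu\,r^3dr.$$
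Let $k(t)=\int_0^\infty(\partial_tu)^2r^3dr$, so that $k\le N$. By \eqref{far} and \eqref{EN},
$$y'=2z+o(t),\qquad z'=2k+N-4E+o(1).$$
For large $t$ we thus have $z'\ge\frac52k+1$. It follows that $z\ge t/2$, and then $z\le y'\le\frac{25}{12}z$. Since $z^2\le yk$, we obtain $z'/z\ge\frac52z/y\ge\frac65y'/y$. Hence $y'\ge z\ge cy^{6/5}$ for some $c>0$, and $y$ becomes infinite in finite time. This is absurd, so $\liminf N<\infty$.

\emph{Step 2. A bound near the wave cone.} Fix $A>0$ and $K>\liminf N$. Let $t_1\ge A+1$ be a large time with $N(t_1)\le K$. We claim that
\begin{equation}\label{strip}
|\psi(t,r)|\le1\quad\text{for }t\ge t_1,\ t-r\le A.
\end{equation}
For $r\ge t+R_0$ we have $|\psi|=|\varphi|\le\frac12$. Let $t\ge t_1$, and assume that \eqref{strip} holds at all times in $[t_1,t)$. For $t-A\le r\le t+R_0$, follow the two characteristics from $(t,r)$ back to time $t_1$. They stay in the region \eqref{strip}, where the radius is at least $1$. So \eqref{char} gives
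$$|D_\pm v(t,r)|\le|D_\pm v(t_1,r\pm(t-t_1))|+C.$$
Since $\|D_\pm v(t_1)\|_{L^2}^2\le CK$, integrating $\partial_rv$ from $r$ to $t+R_0$ yields
$$|v(t,r)|\le\tfrac12(t+R_0)^{1/2}+C(A,R_0,K).$$
If $t_1$ was chosen large enough, this implies $|\psi(t,r)|\le\frac34$. A continuity argument proves \eqref{strip}. As $\psi$ is bounded for $0\le t\le t_1$, \eqref{hyp} holds.

\emph{Step 3. A uniform bound in exterior cones.} We return to both cases. Let $t_n\to T$ with $N(t_n)$ bounded, and let $M=2+\sup|\varphi|$. We claim that
$$Z_n=\{(t,r)\in\Omega:\ r\ge|t-t_n|,\ |\psi(t,r)|\ge M\}$$
is empty for large $n$. On $Z_n$ we have $t>0$ and $r<R_0+t$, hence $t>(t_n-R_0)/2$. The time $t$ is also bounded above on $Z_n$, by $\tau$ or by \eqref{strip} with $A=t_n$. Since $\psi$ is continuous and vanishes at $r=0$, the set $Z_n$ is compact for large $n$.

Suppose that it is nonempty along a subsequence. Let $(s_n,\lambda_n)$ maximize $r-|t-t_n|$ on $Z_n$, and write the maximum as $\lambda_nR_n$, where $R_n\in[0,1]$. Then $|\psi_n|\le M$ in $\Gamma_{R_n}$. In the blow-up case, we must also check that $\lambda_n\to0$. We have $s_n-t_n\le\lambda_n<s_n$, so any limit point of $(s_n,\lambda_n)$ has the form $(s,s)$. If $s>0$, then $M\le|\psi(s,s)|=|\varphi(s,s)|$, which is impossible.

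We may thus apply Proposition \ref{P:lim}(a) at the points $((s_n-t_n)/\lambda_n,1)\in\overline{\Gamma_{R_n}}$. It gives $M\le|S(1)|\le\sqrt2$, a contradiction.

\emph{Step 4. Conclusion.} Let $t_n\to T$ with $N(t_n)\to\nu<\infty$. By Step 3, Corollary \ref{C:unif} applies. The difference estimated in \eqref{unifn} tends to zero uniformly and is bounded in $L^2(dr/r)$, so it tends to zero in $L^4(dr/r)$. In the blow-up case we also have $\psi(t_n)=\varphi(t_n)$ for $r\ge t_n$. Along a subsequence, we deduce that
$$\int_0^\infty\psi(t_n)^4\frac{dr}r\to J\int_0^\infty B^4\frac{dr}r+\kappa,$$
where $\kappa=\int_0^\infty\varphi(0)^4dr/r$ in the blow-up case and $\kappa=0$ in the global case. Multiplying $B_{xx}=B-B^3$ by $B$ shows that $\int B^4dr/r=N(B,0)$. By \eqref{EN} and the inequality in \eqref{unifn},
$$4E=2\nu-JN(B,0)-\kappa\ge\nu-\kappa.$$
So every finite limit point of $N(t)$ as $t\to T$ is at most $4E+\kappa$, and there is at least one such point. Since $N$ is continuous, the intermediate value theorem gives $\limsup_{t\to T}N(t)\le4E+\kappa$.
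\end{proof}

\end{document}
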